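# Measuring scrambling in an unknown state with linearly many forward evolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interferometric measurement of an out-of-time-order correlator works for any state, but it requires backward time evolution. Synthesizing that evolution from forward ones takes of order $d^2$ uses of unknown dynamics in dimension $d$. We show that the measurement itself is quadratically cheaper. Using one copy of an unknown state and $2d$ forward evolutions, our protocol produces a click with probability exactly one eighth of the squared commutator. If the perturbation differs from the identity in rank $r$, then $2r$ evolutions per copy suffice, whatever the dimension. The key step tests a single state for membership in the range of an unknown rank-$r$ isometry. With $n\ge r$ calls its one-sided error is $r/(n+1)$, which we prove is exactly optimal. We also show that estimating the correlator requires $\Omega(r)$ evolutions, and $\Omega(r/\varepsilon^2)$ at precision $\varepsilon\gtrsim r^{-1/2}$ in large systems, matching the protocol.

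---

Out-of-time-order (OTO) correlators record how a perturbation spreads through a quantum system. Swingle, Bentsen, Schleier-Smith and Hayden proposed measuring them with an interferometer in which the sign of the Hamiltonian is flipped partway through [1], and related echoes have since been realized on several platforms [2]. The interferometer needs no knowledge of the initial state, and each run consumes only one copy of it. Many systems, however, cannot be run backward.

Several forward-only methods exist. They use coupled replicas [3], randomized initial states [4], specially matched states and operators [5], or sums of response functions [6]. They restrict the state or the operators, or they combine many preparations. Some overhead is unavoidable, since time-ordered experiments can be exponentially less efficient than echoes [7].

A general alternative is to build the backward evolution $U^\dagger$ from calls to $U$. In dimension $d$ this takes $O(d^2)$ calls [8], and that order is necessary [9], even for approximate inversion [10]. Two relaxations are closest to the present work. Zhen *et al.* [11] require the inverse to be exact for just one observable, and obtain a three-call qubit protocol and a lower bound at most linear in $d$. Yoshida, Soeda and Murao [12] introduced *universal error detection*, the task of testing whether a state lies in the range of an unknown rank-$r$ isometry. They achieved error $O(r^2/n)$ with $n$ calls, found the best parallel protocol, and studied the sequential optimum numerically. To our knowledge, every general method for a single copy of an unknown state has had quadratic cost.

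In this Letter, we reduce the cost to linear and show that linear cost is necessary. We first solve sequential universal error detection exactly, for all $r$ and $n$. We then use the solution to replace the backward leg of the interferometer.

The quantity to be measured is

$$F=\operatorname{tr}\big(\rho\,W_t^\dagger V^\dagger W_tV\big),\qquad W_t=U^\dagger WU .\tag{1}$$

The unitaries $V$ and $W$ on $\mathbb C^d$ are known, while the state $\rho$ and the evolution $U$ are not. A *forward-only protocol* is a quantum circuit with arbitrary ancillas and known gates, interleaved with calls to $U$. We count calls to $U$ and copies of $\rho$. Our protocol never needs a controlled $U$, but our lower bounds allow it.

*General protocol.* Let $A:\mathbb C^r\to E$ be an unknown isometry, with $\dim E>r$, and let $\Pi=AA^\dagger$.

**Result 1.** *For every $n\geq1$, a sequential protocol with $n$ calls to $A$ performs a two-outcome measurement on one copy of a state on $E$, with acceptance operator*

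$$\Pi+\min\Big\{1,\frac r{n+1}\Big\}\,(1-\Pi).\tag{2}$$

*No sequential protocol that always accepts states in the range of $\Pi$ has a smaller worst-case probability of accepting a state orthogonal to that range.*

For $r=1$ this is the error of the generalized swap test [13]. We construct the protocol here and prove optimality in Sec. II of the Supplemental Material.

We use standard Schur–Weyl notation [14]. A Young diagram $\lambda$ with $n$ boxes labels an irreducible space $\mathcal S_\lambda(E)\subset E^{\otimes n}$. The map $A^{\otimes n}$ restricts to $A_\lambda:\mathcal S_\lambda(\mathbb C^r)\to\mathcal S_\lambda(E)$, and we write $d_\lambda=\dim\mathcal S_\lambda(\mathbb C^r)$. Adjoining one more register gives

$$\mathcal S_\lambda(E)\otimes E\cong\bigoplus_{\kappa=\lambda+\square}\mathcal S_\kappa(E).\tag{3}$$

Let $C$ be the sum of the $n$ swaps between the added register and the others. On the summand $\kappa$, the operator $C$ equals the *content* $c$ of the added box, which is its column index minus its row index [15].

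A *hook* $(\alpha|\beta)$ consists of a corner box, $\alpha$ boxes to its right and $\beta$ boxes below it. A box can be added to it at content $\alpha+1$ or $-\beta-1$, and also at content $0$ if $\alpha\beta>0$. Only the last choice gives a diagram that is not a hook.

By linearity it suffices to treat a pure input $\psi\in E$. We identify a linear map from $\mathcal S_\lambda(\mathbb C^r)$ to a space $\mathcal H$ with a vector in $\mathcal H\otimes\mathcal S_\lambda(\mathbb C^r)^*$, and call the second factor the *reference*. After $n$ calls, the branch that has not rejected will be in the unnormalized state

$$\Psi_n=\frac1n\bigoplus_{\lambda}\frac{C\,(A_\lambda\otimes\psi)}{\sqrt{d_\lambda}} ,\tag{4}$$

where $\lambda$ runs over hooks with $n$ boxes and at most $r$ rows.

To prepare $\Psi_1$, apply $A$ to half of a maximally entangled state and swap the output with $\psi$. Then repeat the following sequence.

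1. Apply the decomposition (3), keeping the labels $\lambda$ and $\kappa$ in superposition.
2. Measure whether $\kappa$ has $r+1$ rows. If it does, stop and reject.
3. Apply the phase $-1$ if the box $\kappa/\lambda$ has negative content.
4. Conditioned on $\kappa$, apply to the reference the dual Clebsch–Gordan isometry
$$\bigoplus_{\lambda=\kappa-\square}\mathcal S_\lambda(\mathbb C^r)^*\longrightarrow\mathcal S_\kappa(\mathbb C^r)^*\otimes\mathbb C^r .$$
This absorbs the label $\lambda$ and releases a register $\mathbb C^r$.
5. Apply $A$ to that register.

After the last call, perform steps 1 and 2 once more, and accept if there has been no rejection.

We now show that the sequence takes $\Psi_n$ to $\Psi_{n+1}$. The factor $C$ in (4) vanishes at content $0$, so only hooks $\kappa$ occur in step 1. By the identities in Sec. I, the component $(\lambda,\kappa)$ with content $c$ becomes

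$$\frac{|c|}{n}\,\frac1{C-c}\,\frac{A_\kappa\otimes\psi}{\sqrt{d_\kappa}},\tag{5}$$

where $C$ now acts on $\mathcal S_\kappa(E)\otimes E$.

The hook $\kappa=(\alpha|\beta)$ has $\alpha+\beta=n$, and its removable boxes have contents $\alpha$ and $-\beta$. Because step 4 has absorbed $\lambda$, the two contributions add coherently. Their sum is given by

$$\frac1n\left[\frac{\alpha}{C-\alpha}+\frac{\beta}{C+\beta}\right]=\frac{C}{n+1},\tag{6}$$

where a term with zero numerator is omitted. To check (6), evaluate the bracket on each possible eigenvalue of $C$:

- At $\alpha+1$ it is $\alpha+\frac\beta{n+1}=\frac{n(\alpha+1)}{n+1}$.
- At $-\beta-1$ it is $-\frac\alpha{n+1}-\beta=-\frac{n(\beta+1)}{n+1}$.
- At $0$, which occurs only when both terms are present, it is $-1+1=0$.

This proves (4) by induction. The third case is the mechanism of the protocol: the two amplitudes for leaving the family of hooks cancel exactly. Interference between paths of Young diagrams is also used in recent work on unitary transposition [16], and dual Clebsch–Gordan transforms are used in Ref. [12].

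Steps 3–5 are isometries, so the acceptance probability after $n$ calls is $\|\Psi_{n+1}\|^2$. If $\psi$ lies in the range of $\Pi$, all tensor factors lie in one $r$-dimensional space. No diagram with $r+1$ rows can then occur, and the protocol always accepts.

If $\Pi\psi=0$, the $n$ swaps in $C$ put $\psi$ in different positions and give orthogonal vectors. Hence $\|C(A_\lambda\otimes\psi)\|^2=nd_\lambda$. There are $\min\{n,r\}$ hooks in (4), so

$$\|\Psi_n\|^2=\frac{\min\{n,r\}}n .$$

Finally, the outputs in these two cases are orthogonal, since they have respectively zero and one tensor factors outside the range of $\Pi$. There are therefore no cross terms, and (2) follows.

*Forward-only interferometer.* We keep the first half of the sequence in Ref. [1]. Prepare a control qubit in $(|0\rangle+|1\rangle)/\sqrt2$, apply $V$ conditioned on $|1\rangle$, and then apply $U$ and $W$. Call the resulting state $\sigma$. For a pure input $\psi$ it is

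$$\frac{|0\rangle\,WU|\psi\rangle+|1\rangle\,WUV|\psi\rangle}{\sqrt2}.$$

The remaining backward evolution, controlled gate and readout together measure $UO_\theta U^\dagger$, where $U$ acts only on the system and

$$O_\theta=e^{-i\theta}|0\rangle\langle1|\otimes V^\dagger+\text{h.c.},\qquad
\operatorname{tr}\big(\sigma\,UO_\theta U^\dagger\big)=\operatorname{Re}\big(e^{-i\theta}F\big).\tag{7}$$

We can prepare eigenvectors of this observable by forward evolution, and Result 1 turns that ability into a measurement.

Let $r$ now denote $d$ minus the largest multiplicity of an eigenvalue of $V$. Since $F$ does not depend on the phase of $V$, we may take $r=\operatorname{rank}(V-1)$. We assume $r\ge1$, as otherwise $F=1$.

**Result 2.** *The following hold for every $\rho$ and $U$.*

*(a) For any integer $N>d$, one copy of $\rho$ and at most $N$ forward evolutions produce a click with probability*

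$$\Big(1-\frac dN\Big)\,\frac{1-\operatorname{Re}(e^{-i\theta}F)}2 .\tag{8}$$

*(b) The complex number $F$ can be estimated within $\varepsilon$, with failure probability at most $\delta$, from $O(\varepsilon^{-2}\log(2/\delta))$ copies of $\rho$. The copies are used one at a time, with at most $2r$ forward evolutions each.*

For $N=2d$ and $\theta=0$, the probability (8) is $\langle|[W_t,V]|^2\rangle/8$.

To prove (a), note that $O_\theta^2=1$. The $+1$ eigenspace of $UO_\theta U^\dagger$ is the range of the rank-$d$ isometry

$$A|y\rangle=\frac{|0\rangle\,U|y\rangle+e^{i\theta}|1\rangle\,UV|y\rangle}{\sqrt2},$$

which costs one uncontrolled call to $U$. Apply Result 1 to $\sigma$ with $n=N-1$, and count a rejection as a click.

To prove (b), write $O_\theta=O_\theta^0+Y$, where $O_\theta^0$ is obtained by setting $V=1$. The first term acts only on the control qubit, so it commutes with $U$ and can be measured directly on $\sigma$.

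The nonzero eigenvalues of $Y$ are plus and minus the $r$ nonzero singular values of $V-1$, which are at most $2$. Thus

$$Y=\int_0^2\big(P_u^+-P_u^-\big)\,du ,$$

where $P_u^\pm$ is the spectral projector of $\pm Y$ above $u$. Each of these projectors is known and has rank $k\le r$.

Choose $u$ and the sign uniformly at random. If $k=0$, record $0$. Otherwise, test $\sigma$ against $UP_u^\pm U^\dagger$ with $n=2k-1$ calls, using as $A$ a known isometry onto the range of $P_u^\pm$ followed by $U$. By (2), the acceptance indicator $a$ satisfies

$$\mathbb E(2a-1)=\operatorname{tr}\big(\sigma\,UP_u^\pm U^\dagger\big).$$

Record $\pm4(2a-1)$, with the chosen sign. The record is bounded by $4$ and has mean $\operatorname{tr}(\sigma\,UYU^\dagger)$. Including the preparation of $\sigma$, it costs at most $2r$ evolutions. Hoeffding's inequality at $\theta=0$ and $\theta=\pi/2$ completes the proof.

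*Limits on any protocol.* A protocol might try to do better by processing many copies jointly, or by exploiting knowledge of the state. The next result allows both.

**Result 3.** *Let $V=1-2P$, where $P$ is a projector of rank $2\le r\le d/2$. Let $W\ne\pm1$ be a Hermitian unitary, and let $\rho=|\psi\rangle\langle\psi|$ be known, with $P\psi=0$. Suppose a forward-only protocol with $n$ calls estimates $F$ within $\varepsilon$, with probability at least $2/3$, for every $U$.*

*(a) If $\varepsilon<1$, then $n\ge r/40$.*

*(b) If $4/\sqrt r\le\varepsilon\le1/11$ and $d\ge100\,r^2/\varepsilon^2$, then $n\ge r/(4000\,\varepsilon^2)$.*

The proof is in Secs. III and IV. A single-qubit Pauli perturbation has $r=d/2$, so its cost at fixed precision is $\Theta(d)$. In the regime of part (b), the cost is $\Theta(r/\varepsilon^2)$.

For unknown states, the number of copies in Result 2 is also optimal. With $V$ and $W$ as above, choose $U$ so that $W_t$ anticommutes with $V$ on a common invariant plane and commutes with it on the orthogonal complement. States in these two subspaces have $F=-1$ and $F=1$. Estimating $F$ for their mixtures amounts to estimating the bias of a coin, which takes $\Omega(\varepsilon^{-2})$ samples.

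*Outlook.* Undoing an unknown evolution costs $\Theta(d^2)$ forward runs, whereas reading out the echo costs $\Theta(d)$ and needs no more copies of the state, up to a constant factor, than the original interferometer. For local perturbations of a generic many-qubit system this cost is still exponential, as Result 3 requires. For a collective spin such as the kicked top of Ref. [1], $d$ is the atom number plus one, so the number of evolutions per shot falls from quadratic to linear in the atom number. We have assumed ideal gates and a coherent memory of $O(r\log d)$ qubits, and have not analyzed dissipation.

Two questions remain. When $r$ is comparable to $d$, we have proved optimality in $d$ at fixed precision, but not jointly in $d$ and $\varepsilon$. Also, our test consumes the state, so it replaces only the final backward leg of an echo. We do not know whether higher-order OTO correlators, which have several such legs, can be measured on a few copies of an unknown state at linear cost.

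## References

[1] B. Swingle, G. Bentsen, M. Schleier-Smith and P. Hayden, Phys. Rev. A **94**, 040302(R) (2016); arXiv:1602.06271.

[2] M. Gärttner *et al.*, Nat. Phys. **13**, 781 (2017); J. Li *et al.*, Phys. Rev. X **7**, 031011 (2017); X. Mi *et al.*, Science **374**, 1479 (2021).

[3] N. Y. Yao *et al.*, arXiv:1607.01801.

[4] B. Vermersch, A. Elben, L. M. Sieberer, N. Y. Yao and P. Zoller, Phys. Rev. X **9**, 021061 (2019).

[5] P. D. Blocher *et al.*, arXiv:2003.03980.

[6] Y.-H. Jin, X. He and Y. Chen, arXiv:2611.30068.

[7] J. Cotler, T. Schuster and M. Mohseni, arXiv:2208.02256.

[8] Y.-A. Chen, Y. Mo, Y. Liu, L. Zhang and X. Wang, arXiv:2403.04704.

[9] T. Odake, S. Yoshida and M. Murao, Phys. Rev. Lett. **135**, 230603 (2025).

[10] K. Chen, N. Yu and Z. Zhang, arXiv:2507.05736.

[11] G. Zhen, Y.-A. Chen, M. Jing, J. Xie, R. Chen and X. Wang, arXiv:2510.24880.

[12] S. Yoshida, A. Soeda and M. Murao, arXiv:2401.10137.

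[13] U. Chabaud, E. Diamanti, D. Markham, E. Kashefi and A. Joux, arXiv:1805.02546.

[14] R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants* (Springer, 2009); W. Fulton and J. Harris, *Representation Theory* (Springer, 1991).

[15] A. Okounkov and A. Vershik, Selecta Math. **2**, 581 (1996).

[16] *Transposing an Unknown Unitary Takes $\Theta(d\log d)$ Queries*, arXiv:2612.48615.

[17] R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, J. ACM **48**, 778 (2001).

[18] A. Ambainis, J. Comput. Syst. Sci. **64**, 750 (2002); A. Belovs and D. Yolcu, arXiv:2301.02003.

---

# Supplemental Material

Besides (3), we use three standard facts [14]. Write $\dim_s\lambda=\dim\mathcal S_\lambda(\mathbb C^s)$.

* **Cauchy decomposition.** The polynomials in the entries of $A:\mathbb C^r\to E$ split into inequivalent irreducible representations of $U(r)\times U(E)$. There is one for each $\lambda$ with at most $r$ rows, spanned by the matrix elements of $A_\lambda$.
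* **Branching.** One has $\mathcal S_\lambda(\mathbb C\oplus E')\cong\bigoplus_\xi\mathcal S_\xi(E')$, compatibly with linear maps on $E'$. Each diagram $\xi\subset\lambda$ interlacing $\lambda$ occurs once.
* **Hook-content formula.** One has $\dim_s\lambda=H_\lambda^{-1}\prod_{\square\in\lambda}(s+c_\square)$, where $H_\lambda$ is the product of the hook lengths and does not depend on $s$.

In the lower bounds we purify the protocol and defer its measurements. After $t$ calls its state is then a vector-valued polynomial of degree at most $t$ in the entries of the oracle, as in the polynomial method [17]. Since all calls are forward, no complex conjugates of these entries appear.

## I. Recoupling identities

Here we derive (5). Let $\iota=\iota_{\kappa\lambda}:\mathcal S_\kappa(E)\to\mathcal S_\lambda(E)\otimes E$ be the isometric inclusion in (3). We use the same symbol for the inclusion built on $\mathbb C^r$. These maps are defined by permutations of tensor factors, so

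$$(A_\lambda\otimes A)\,\iota=\iota\,A_\kappa .\tag{9}$$

Step 4 sends a map $T:\mathcal S_\lambda(\mathbb C^r)\to\mathcal H$ to

$$\sqrt{d_\lambda/d_\kappa}\;(T\otimes1)\,\iota_{\kappa\lambda}:\ \mathcal S_\kappa(\mathbb C^r)\to\mathcal H\otimes\mathbb C^r .$$

This operation acts only on the reference. By Schur's lemma,

$$\operatorname{tr}_{\mathbb C^r}\big(\iota_{\kappa\lambda}\iota_{\kappa\lambda'}^\dagger\big)=\delta_{\lambda\lambda'}\,\frac{d_\kappa}{d_\lambda}\,1 .$$

It therefore preserves inner products and sends different $\lambda$ to orthogonal subspaces. Thus step 4 is an isometry.

On $\mathcal S_\lambda(E)\otimes E\otimes E$, let $S$ swap the last two factors. Let $C_1$ be the operator $C$ on the first two factors, and set $C_2=SC_1S+S$. These satisfy the Jucys–Murphy relation $SC_2=C_1S+1$ [15].

On the range of $\iota\otimes1$, the operator $C_1$ equals the content $c$ of $\kappa/\lambda$, and $C_2$ acts as the operator $C$ of $\mathcal S_\kappa(E)\otimes E$. Compressing the relation to this range gives $\Gamma C=c\,\Gamma+1$, where $\Gamma=(\iota^\dagger\otimes1)S(\iota\otimes1)$. Hence

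$$\Gamma=(C-c)^{-1},\tag{10}$$

which is the diagonal entry of Young's orthogonal form.

After step 3, the component $(\lambda,\kappa)$ of $\Psi_n$ is $T=\frac{|c|}{n\sqrt{d_\lambda}}\,\iota^\dagger(A_\lambda\otimes\psi)$. Steps 4 and 5 turn it into

$$\frac{|c|}{n\sqrt{d_\kappa}}(\iota^\dagger\otimes1)\,S\,\Big[\big((A_\lambda\otimes A)\iota\big)\otimes\psi\Big]
=\frac{|c|}{n\sqrt{d_\kappa}}\,\Gamma\,(A_\kappa\otimes\psi),$$

where we used (9). Together with (10), this is (5).

## II. Optimality of the subspace test

Let $D=\dim E>r$. The state of any protocol is polynomial in $A$ and linear in $\psi$. By the Cauchy decomposition and (3), such functions split into inequivalent irreducible components $(\lambda,\kappa)$ with $\kappa=\lambda+\square$. The component $(\lambda,\kappa)$ is spanned by the matrix elements of $\iota^\dagger(A_\lambda\otimes\psi)$.

Take $A$ Haar random, and take $\psi$ uniformly random either in its range or in the orthogonal complement. The corresponding mean squares define seminorms $\|\cdot\|_{\rm in}$ and $\|\cdot\|_{\rm out}$. Both are invariant under $U(r)\times U(E)$. Hence different components are orthogonal for both, and on each component the two seminorms are proportional.

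To find the ratio, average $Z=\|\iota^\dagger(A_\lambda\otimes\psi)\|^2$ in each ensemble. Summing $Z$ over an orthonormal basis of the range of $A$, and then over one of $E$, gives

$$rZ_{\rm in}=d_\kappa,\qquad rZ_{\rm in}+(D-r)Z_{\rm out}=d_\lambda\,\frac{\dim_D\kappa}{\dim_D\lambda}.$$

With $p=H_\lambda/H_\kappa$, the right sides are $d_\lambda p(r+c)$ and $d_\lambda p(D+c)$. Thus $Z_{\rm out}=d_\lambda p$, and for $f$ in this component,

$$\|f\|^2_{\rm in}=\Big(1+\frac cr\Big)\|f\|_{\rm out}^2 .\tag{11}$$

Suppose the protocol never rejects a state in the range of $A$. The rejecting part of its final state then has zero in-norm. By (11), it lies entirely in the components with $c=-r$, which are those where $\kappa$ has $r+1$ rows. Let $q$ be the squared out-norm of these components of the final state. The mean rejection probability for orthogonal inputs is at most $q$. If $n<r$, no such component exists and $q=0$, so assume $n\ge r$.

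Call $\kappa$ *wide* if it has at least $n+1-r$ boxes outside its first column. A call multiplies by entries of $A$, which can only add a box to $\kappa$. Known gates leave $\kappa$ unchanged. Wide components therefore stay wide.

Let $g_t$ be the non-wide part of the state after $t$ calls. The initial state is $g_0$. The $t$-th call and its adjacent gates map $g_{t-1}$ to $g_t+h_t$, where every diagram in $h_t$ has exactly $n+1-r$ boxes outside its first column. These operations are isometries for each $(A,\psi)$, so for both seminorms,

$$1=\|g_n\|^2+\sum_{t=1}^n\|h_t\|^2 .\tag{12}$$

Every component appearing in (12) has $c\le n+1-r$. A diagram with $r+1$ rows and at most $n+1$ boxes is not wide, so all components counted by $q$ belong to $g_n$. They contribute nothing to the in-norm. Applying (11) to the remaining components in (12) gives

$$1\le\frac{n+1}r\,(1-q).$$

The mean probability of accepting an orthogonal state is therefore at least $r/(n+1)$. This completes the proof of Result 1.

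## III. Reaching a prescribed output

Here we show that forward calls to a random unitary rarely produce a chosen vector.

Let $U_0$ be Haar random on $\mathbb C^m$, and consider a circuit with $n\le m$ calls to it, possibly controlled. Let $v_t$ be the part of the state on which the $t$-th call acts. Then for every fixed projector $Q$ on $\mathbb C^m$,

$$\sum_{t=1}^n\mathbb E\,\|QU_0v_t\|^2\le\frac{n\operatorname{rank}Q}{m+1-n}.\tag{13}$$

By additivity it suffices to take $Q=|1\rangle\langle1|$. We regard states as polynomials in the entries $z_{ay}$ of $U_0$, with the Haar inner product. Define

$$J_{ab}=\sum_yz_{ay}\frac{\partial}{\partial z_{by}},\qquad K_{yx}=\sum_bz_{by}\frac\partial{\partial z_{bx}} .$$

These generate left and right translations, so $J_{ab}^\dagger=J_{ba}$ and $K_{yx}^\dagger=K_{xy}$.

The operator $\mathcal N=J_{11}\ge0$ counts the degree in the first row and satisfies

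$$(\mathcal N-Q)\,U_0=U_0\,\mathcal N .\tag{14}$$

Put $w_t=\mathbb E\|QU_0v_t\|^2$ and $M_t=w_1+\dots+w_t$. By (14), the expectation of $\mathcal N$ after $t$ calls is exactly $M_t$.

On the called register tensored with the polynomials, define the self-adjoint operators

$$\mathbf J=\sum_{a,b}|a\rangle\langle b|\otimes J_{ab},\qquad \mathbf K=\sum_{x,y}|x\rangle\langle y|\otimes K_{yx}.$$

Both preserve the degree. We need three of their properties.

* The product rule gives $\mathbf JU_0=U_0(m+\mathbf K)$.
* On degree $j$, the operator $\mathbf K$ is a sum of $j$ transpositions, each exchanging the register's index with the column index of one factor. Its eigenvalues are therefore at least $-j$.
* In the Fock inner product, where $\partial/\partial z$ is adjoint to multiplication by $z$, one has $\mathbf J=\sum_yB_y^\dagger B_y$ with $B_y=\sum_b\langle b|\otimes\partial/\partial z_{by}$. Its eigenvalues are thus nonnegative, so $\mathbf J\ge0$ in the Haar inner product as well.

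Let $R$ project onto the vectors $U_0v$ with $\deg v\le t-1$. This subspace is invariant under $\mathbf J$, and $\mathbf J\ge m-t+1$ on it. Hence $(m-t+1)R\le\mathbf J$, which gives

$$QRQ\le\frac{Q\,\mathcal N}{m-t+1}.$$

By (14), $R$ commutes with $\mathcal N-Q$, as does $Q$. In the eigenspace $\mathcal N-Q=j$, vectors in the range of $Q$ have $\mathcal N=j+1$. On that eigenspace, therefore,

$$\|RQR\|=\|QRQ\|\le\frac{j+1}{m-t+1}.$$

Apply this to $U_0v_t$, which lies in the range of $R$, and use (14) again:

$$w_t\le\frac{\langle v_t,(\mathcal N+1)v_t\rangle}{m-t+1}\le\frac{M_{t-1}+1}{m-t+1}.$$

It follows that

$$1+M_n\le\prod_{t=1}^n\frac{m-t+2}{m-t+1}=\frac{m+1}{m+1-n},$$

which is (13).

## IV. Conditions on the number of evolutions

Here we prove Result 3. Since $W$ has both eigenvalues $\pm1$, there is a unit vector $\psi_0$ orthogonal to $W\psi_0$. Given a unit vector $\chi\perp\psi$, fix a known unitary $U_*$ with $U_*\psi=\psi_0$ and $U_*\chi=W\psi_0$. We consider evolutions $U=U_*U'$ with $U'\psi=\psi$. Calls to $U$ and to $U'$ are equivalent, and (1) becomes

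$$F=\langle\chi|U'VU'^\dagger|\chi\rangle=1-2\|PU'^\dagger\chi\|^2 .\tag{15}$$

We also use the basic identity of the adversary method [18]. Run the same circuit with isometries $\mathcal O$ and $\mathcal O'$ as its calls. Known gates preserve inner products, so the final states satisfy

$$1-\langle f|f'\rangle=\sum_t\langle v_t|\,(1-\mathcal O^\dagger\mathcal O')\,|v_t'\rangle .\tag{16}$$

*Fixed precision.* Set $m=r-1$. We may assume $n\le m$. Choose a subspace $\mathbb C^2\otimes\mathbb C^m$ orthogonal to $\psi$, with $|0\rangle\otimes\mathbb C^m$ in the range of $P$ and $|1\rangle\otimes\mathbb C^m$ in its kernel. Fix a unit vector $e\in\mathbb C^m$ and let $\chi=|0\rangle\otimes e$.

Let $U'$ act as $G(1\otimes U_0)$ on this subspace and as the identity elsewhere, with $U_0$ Haar random. In the first case $G=1$. In the second, $G$ flips the qubit when the other factor is $e$. By (15), the two cases have $F=-1$ and $F=1$.

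The protocol distinguishes them with probability at least $2/3$, so $|\langle f|f'\rangle|\le\sqrt8/3$. The two choices of $G$ differ by an operator of norm $2$ supported on $\mathbb C^2\otimes e$. Equations (16) and (13), with the Cauchy–Schwarz inequality, give

$$1-\frac{\sqrt8}3\le\frac{2n}{r-n}.$$

Hence $n\ge r/40$, which proves part (a).

*Ensembles for precision $\varepsilon$.* Suppose, for a contradiction, that $n<r/(4000\varepsilon^2)$. Put

$$\Delta=\lceil10\varepsilon r\rceil,\qquad s_-=2r,\qquad s_0=2r+\Delta,\qquad s_+=2r+2\Delta .$$

The hypotheses give $\Delta\le11\varepsilon r\le r$.

Let $U_0$ be Haar random on the orthogonal complement of $\psi$ and the range of $P$. This space has dimension $m=d-r-1$, and we extend $U_0$ by the identity elsewhere. Fix a projector $Q$ of rank $s_+-r\le3r$ within it. Let $E$ be the range of $P+Q$, and fix a unit vector $\chi\in E$.

For an isometry $A$ from the range of $P$ into $E$, let $G$ be a unitary extension of $A$ to $E$, acting trivially outside $E$. Take $U'=GU_0$. Then (15) gives

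$$F=1-2\|A^\dagger\chi\|^2 .$$

For $s\in\{s_-,s_0,s_+\}$, define ensemble $s$ as follows. Draw a Haar random isometry into a fixed $s$-dimensional subspace of $E$ containing $\chi$. Then apply a Haar random unitary on $E\cap\chi^\perp$, and call the result $A$.

In ensemble $s$, the quantity $\|A^\dagger\chi\|^2$ has the distribution $\mathrm{Beta}(r,s-r)$. Therefore

$$\mathbb E_sF=1-\frac{2r}s,\qquad\operatorname{Var}_sF\le\frac1{2r}\le\frac{\varepsilon^2}{32}.$$

The means for $s_-$ and $s_+$ differ by $\Delta/(r+\Delta)\ge5\varepsilon$. By Chebyshev's inequality, comparing the estimate with their midpoint identifies either ensemble with probability at least $2/3-1/32$. The two output distributions thus have total variation distance at least $1/3-1/16>0.27$.

*Removing the unitary extension.* The entries of $G$ need not be polynomial in $A$, so we modify the call. With a fresh flag qubit each time, replace $\mathcal O=GU_0\otimes|0\rangle$ by the isometry

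$$\mathcal O'=G(1-Q)U_0\otimes|0\rangle+QU_0\otimes|1\rangle .$$

Since $G(1-Q)=AP+(1-P-Q)$, the modified call is affine in $A$. Also, $1-\mathcal O^\dagger\mathcal O'=U_0^\dagger QU_0$.

For fixed $G$, both circuits are forward-only in $U_0$. Equations (16) and (13) therefore give

$$\mathbb E\,|1-\langle f|f'\rangle|\le\frac{3rn}{d-r-n}\le\frac{6rn}d\le1.5\times10^{-5}.$$

The trace distance between the final states is at most $\sqrt{2|1-\langle f|f'\rangle|}$, so its mean is below $0.01$. Let $p_s$ be the output distribution of the modified protocol in ensemble $s$. Then $p_{s_-}$ and $p_{s_+}$ have total variation distance at least $1/4$, and consequently

$$\Big(\sum_o\sqrt{p_{s_-}(o)\,p_{s_+}(o)}\Big)^2\le1-\frac1{16}\le e^{-1/16}.\tag{17}$$

*Comparing the ensembles.* For fixed $U_0$, the amplitudes of the modified protocol are polynomials of degree at most $n$ in $A$. By the Cauchy decomposition and branching, these polynomials split into inequivalent irreducible components $(\lambda,\xi)$ of $U(r)\times U(E\cap\chi^\perp)$. The component $(\lambda,\xi)$ is spanned by the matrix elements of $\Lambda_\xi A_\lambda$, where $\Lambda_\xi$ is the branching projector.

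Every ensemble is invariant under this group. The components are therefore orthogonal in each ensemble, and the squared norm on a component depends on $s$ only through the factor

$$\mathbb E_s\operatorname{tr}\big(\Lambda_\xi A_\lambda A_\lambda^\dagger\big)=d_\lambda\,\frac{\dim_{s-1}\xi}{\dim_s\lambda}.$$

To obtain this formula, note that the final random unitary commutes with $\Lambda_\xi$. Before that unitary is applied, the mean of $A_\lambda A_\lambda^\dagger$ is $d_\lambda/\dim_s\lambda$ times the projector onto $\mathcal S_\lambda(\mathbb C^s)$. The $\xi$ part of that space has dimension $\dim_{s-1}\xi$.

Averaging over $U_0$ and using the hook-content formula, we find

$$p_s(o)=\sum_{\lambda,\xi}\tau_o(\lambda,\xi)\,L_{\lambda\xi}(s),\qquad
L_{\lambda\xi}(s)=\prod_{\square\in\xi}\frac{s-1+c_\square}{s+c_\square}\prod_{\square\in\lambda/\xi}\frac1{s+c_\square},\tag{18}$$

where the coefficients $\tau_o\ge0$ do not depend on $s$.

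Now regard $s\ge2r$ as a real variable. Each factor of the second product in (18) is log-convex. Since $\lambda$ has at most $r$ rows, every box has $s-1+c\ge r$. The logarithm of each factor in the first product therefore has second derivative

$$\frac1{(s+c)^2}-\frac1{(s-1+c)^2}\ge-\frac2{r^3}.$$

There are at most $n$ factors, so $(\log L_{\lambda\xi})''\ge-2n/r^3$. It follows that

$$\sqrt{L_{\lambda\xi}(s_-)\,L_{\lambda\xi}(s_+)}\ge e^{-n\Delta^2/r^3}L_{\lambda\xi}(s_0).$$

Applying the Cauchy–Schwarz inequality to (18), and using the normalization of $p_{s_0}$, gives

$$\sum_o\sqrt{p_{s_-}(o)\,p_{s_+}(o)}\ge e^{-n\Delta^2/r^3}\sum_op_{s_0}(o)=e^{-n\Delta^2/r^3}.$$

Comparison with (17) yields

$$n\ge\frac{r^3}{32\Delta^2}\ge\frac r{3872\,\varepsilon^2}.$$

This contradicts the assumption $n<r/(4000\varepsilon^2)$ and proves part (b).
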